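\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{a4wide}
\usepackage{enumitem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sz}{\mathsf{z}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Powers of CFC Elements]{Subadditive Loops and Powers of
  Cyclically Fully Commutative Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  An element $w$ of a Coxeter group is \emph{logarithmic} if
  $\ell(w^k)=k\cdot\ell(w)$ for all $k\geq 1$. Boothby, Burkert,
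  Eichwald, Ernst, Green and Macauley proved that a cyclically fully
  commutative (CFC) element without large bands is logarithmic exactly
  when its support generates a group with no finite factor. Marquis
  removed the hypothesis on bands by means of CAT(0) geometry. We give
  a short proof of the unrestricted statement by linear algebra. A
  non-reduced power of $w$ yields a periodic sequence of nonnegative
  vectors, which we call a \emph{subadditive loop}. The CFC property
  forces every coordinate of every such loop to be positive, whereas
  in an infinite group a loop can be lowered until some coordinate
  vanishes. Speyer's theorem on powers of Coxeter elements is not
  assumed, and is obtained as a special case.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Speyer~\cite{Speyer} says that in an infinite irreducible
Coxeter group, a reduced expression for a Coxeter element stays reduced
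however many times it is repeated. In other words, such elements are
\emph{logarithmic} (or \emph{straight}). His proof built on work of
Kleiner and Pelley~\cite{KP} with quiver representations, and
H.~Eriksson and K.~Eriksson~\cite{EE} found another one by reducing to
the affine graphs. Boothby, Burkert, Eichwald, Ernst, Green and
Macauley~\cite{BBEEGM} introduced the larger class of \emph{cyclically
fully commutative} (CFC) elements and studied the following question.
\begin{quote}
\centering\emph{Which CFC elements are logarithmic}?
\end{quote}
It is necessary that the element be \emph{torsion-free}, which means
that the subgroup generated by its support has no finite irreducible
factor. Their main result \cite[Theorem~7.1]{BBEEGM} is that this is
also sufficient, provided that the element avoids certain
configurations called large bands. The proof is an induction on the
rank. It uses Speyer's theorem, an analysis of bands, an insertion
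lemma for the root automaton, and a description of the CFC elements of
finite Coxeter groups.

Marquis~\cite[Corollary~E]{Marquis} showed that the hypothesis on bands
can be dropped, as a consequence of a criterion for an arbitrary element
to be straight. His is the simplest earlier proof that we know. It
minimizes the displacement of $w$ over a subset of the Davis complex in
order to find an axis, and then analyzes the finite parabolic subgroup
that fixes this axis. It therefore rests on Moussong's theorem that the
Davis complex is CAT(0), on the behavior of geodesics with respect to
walls, and on the structure of normalizers of parabolic subgroups.

In this paper we prove the same statement, with no hypothesis on bands,
using only the solution of the word problem and the first properties of
the geometric representation. There is no induction on the rank, no
classification, and no metric geometry. The idea is to follow a root
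along a shortest non-reduced factor of a power of $w$, and to add up the
resulting vectors modulo the period. For a Coxeter element, the sum is a
subadditive function on the Coxeter graph, of the kind used by
Vinberg~\cite{Vinberg} and by Happel, Preiser and Ringel~\cite{HPR} to
recognize Dynkin diagrams. The latter authors obtain such functions by
summing over periodic orbits of the Auslander--Reiten translation, and
our construction imitates theirs. For a general CFC element the sum
varies with the position in the word, and the new step is a minimum
principle for sums of this kind. Two features of the argument go back
to~\cite{Marquis}: we pass to an extremal cyclic shift, and we finish by
finding a parabolic root subsystem that it preserves.

Section~\ref{sec:coxeter} lists the standard facts that we need, and
Section~\ref{sec:cfc} contains two lemmas on cyclic shifts. In
Section~\ref{sec:loops} we define subadditive loops and prove the
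minimum principle (Proposition~\ref{prop:positive}). The main result
(Theorem~\ref{thm:main}) follows in Section~\ref{sec:log}, and
Section~\ref{sec:conc} shows by an example what goes wrong without the
CFC hypothesis.

\section{Coxeter groups}\label{sec:coxeter}

Throughout, $(W,S)$ is a Coxeter system of finite rank with length
function $\ell$, and $m(s,t)$ is the order of $st$. The Coxeter graph
$\Gamma$ joins two generators when they do not commute, and $W$ is
\emph{irreducible} if $\Gamma$ is connected. Words in $S$ are called
\emph{expressions} and are set in sans serif type. A \emph{factor} of an
expression is a consecutive subword, and the \emph{cyclic shifts} of an
expression are the words $\sy\sx$, where $\sx\sy$ is any factorization
of it. The \emph{support} $\supp(w)$ is the set of generators in a
reduced expression for $w$; it is \emph{full} if it equals $S$. The
element $w$ is \emph{torsion-free} if each connected component of
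$\supp(w)$ in $\Gamma$ generates an infinite group, and
\emph{logarithmic} if $\ell(w^k)=k\cdot\ell(w)$ for all $k\geq1$.

For $s\neq t$ with $m(s,t)<\infty$, a \emph{braid move} replaces a
factor $sts\cdots$ of length $m(s,t)$ with the factor $tst\cdots$ of the
same length. It is a \emph{commutation} if $m(s,t)=2$. An element is
\emph{fully commutative} (FC) if its reduced expressions are all
equivalent under commutations. An \emph{FC expression} is a reduced
expression for an FC element.

Let $V$ be the real vector space with basis $\{\alpha_s\mid s\in S\}$ and
symmetric bilinear form $B(\alpha_s,\alpha_t)=-\cos(\pi/m(s,t))$, read as
$-1$ if $m(s,t)=\infty$. The group acts by
\[
sv=v-2B(v,\alpha_s)\alpha_s\,.
\]
We write $v(s)$ for the coefficient of $\alpha_s$ in $v$, and call it the
\emph{$s$-coordinate}. It is the only coordinate that $s$ can change. Let
$V^+$ be the cone of vectors whose coordinates are all nonnegative. The
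vectors $w\alpha_s$ are the \emph{roots}; a root is \emph{positive} if it
lies in $V^+$ and \emph{negative} if it lies in $-V^+$. We use three
textbook facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:tits} Every expression can be made reduced by braid moves
  and deletions of factors $ss$. Any two reduced expressions for one
  element are related by braid moves \cite[Theorem~3.3.1]{BB}.
\item\label{F:roots} The root $w\alpha_s$ is positive if
  $\ell(ws)>\ell(w)$, and negative otherwise. The only positive root
  that $s$ makes negative is $\alpha_s$ \cite[\S5.4 and \S5.6]{Humphreys}.
\item\label{F:finite} If $B$ is positive definite, then $W$ is finite
  \cite[\S6.4]{Humphreys}.
\end{enumerate}

The next two lemmas are also well known; the first is essentially
Stembridge's criterion~\cite{Stembridge}. Call a factor \emph{forbidden}
if it is $ss$, or is $sts\cdots$ of length $m(s,t)\geq3$.

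\begin{lemma}\label{lem:fc}
  An expression is FC if and only if no sequence of commutations
  produces a forbidden factor in it. In particular, factors of FC
  expressions are FC.
\end{lemma}

\begin{proof}
  If no forbidden factor can be produced, then commutations are the only
  moves of~\ref{F:tits} that ever apply, so the expression is FC.
  Conversely, an expression containing $ss$ is not reduced. A braid move
  with $m(s,t)\geq 3$ changes the subsequence formed by the letters $s$
  and $t$, which commutations cannot do.
\end{proof}

\begin{lemma}\label{lem:delta}
  If $W$ is infinite, then there is a nonzero $\delta\in V^+$ with
  $B(\delta,\alpha_s)\leq0$ for all $s\in S$.
\end{lemma}

\begin{proof}
  Let $\delta$ minimize $B(v,v)$ on the sphere $\sum_s v(s)^2=1$. The
  minimum $\lambda$ is at most $0$ by~\ref{F:finite}. Since
  $B(\alpha_s,\alpha_t)\leq0$ for $s\neq t$, replacing coordinates by
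  their absolute values does not increase $B(v,v)$, so we may take
  $\delta\in V^+$. A minimizer is an eigenvector of the Gram matrix, and
  so $B(\delta,\alpha_s)=\lambda\,\delta(s)\leq0$.
\end{proof}

\section{Properties of CFC elements}\label{sec:cfc}

\begin{definition}[\cite{BBEEGM}]
  An element is \emph{cyclically fully commutative} (CFC) if all cyclic
  shifts of all of its reduced expressions are FC expressions.
\end{definition}

The definition allows commutations followed by one cyclic shift, and we
will need to alternate the two operations. The following lemma is
closely related to \cite[Proposition~4.1]{BBEEGM}; we give a direct
proof.

\begin{lemma}\label{lem:closed}
  Let $\sw$ be a reduced expression for a CFC element. Every expression
  obtained from $\sw$ by a sequence of commutations and cyclic shifts is
  FC.
\end{lemma}

\begin{proof}
  Call an expression \emph{good} if all of its cyclic shifts are FC. Then
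  $\sw$ is good, and cyclic shifts preserve goodness. It thus suffices to
  show that if $st\sx$ is good and $m(s,t)=2$, then $ts\sx$ is good.

  Apart from $s\sx t$, each cyclic shift of $ts\sx$ differs by one
  commutation from a cyclic shift of $st\sx$, and so is FC. In particular
  $ts\sx$ and $\sx ts$ are FC, and hence so are $s\sx$ and $\sx t$.
  Suppose that commutations produce a forbidden factor in $s\sx t$. A
  forbidden factor does not contain two distinct commuting generators, so
  it misses one of the two displayed letters. Erasing that letter
  throughout produces a forbidden factor from $s\sx$ or from $\sx t$,
  contrary to Lemma~\ref{lem:fc}.
\end{proof}

For Coxeter elements, the next lemma is the familiar fact that
sink-to-source conversions can make any chosen vertex the only sink of
an acyclic orientation (compare~\cite{Pretzel}).

\begin{lemma}\label{lem:sink}
  Let $W$ be irreducible, let $\sw$ be an expression containing every
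  generator, and let $r\in S$. By commutations, and by moving final
  letters other than $r$ to the front, we can turn $\sw$ into an
  expression $\su$ such that everything commutation equivalent to $\su$
  ends in $r$.
\end{lemma}

\begin{proof}
  As long as commutations can bring a letter other than $r$ to the end,
  do so, and move that letter to the front. Suppose this never stops.
  The set $T$ of generators moved to the front infinitely often is
  nonempty and omits $r$, so some $s\in T$ is adjacent in $\Gamma$ to
  some $t\notin T$. Once $t$ has stopped being moved, the number of
  letters $s$ to the right of the last $t$ drops by one whenever $s$ is
  moved, and is otherwise unchanged. This is impossible.
\end{proof}

\section{Subadditive loops}\label{sec:loops}

\begin{definition}
  A \emph{subadditive loop}, or simply a \emph{loop}, on an expression
  $s_1s_2\cdots s_n$ is a sequence $\eta_0,\eta_1,\dots,\eta_n$ in $V^+$
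  with $\eta_n=\eta_0$ and
  \begin{equation}\label{eq:loop}
    \eta_p=s_p\eta_{p-1}+\varepsilon_p\alpha_{s_p}\qquad(1\leq p\leq n),
  \end{equation}
  where the numbers $\varepsilon_p$ are nonnegative and not all zero. We
  call $\eta_0$ the \emph{base point} and the $\varepsilon_p$ the
  \emph{defects}.
\end{definition}

Observe that $\eta_{p-1}$ and $\eta_p$ can differ only in the
$s_p$-coordinate. Our source of loops is the root sequence of a
non-reduced word, which is also the starting point of the root automaton
arguments in~\cite{EE,BBEEGM}.

\begin{lemma}\label{lem:exists}
  If $w$ is not logarithmic, then every reduced expression
  $s_1\cdots s_n$ for $w$ carries a loop.
\end{lemma}

\begin{proof}
  Extend the letters periodically, so that $s_{p+n}=s_p$ for all
  $p\in\Z$, and choose a shortest non-reduced factor $s_i\cdots s_j$. Set
  \[
  \rho_p=\begin{cases}
    s_ps_{p-1}\cdots s_{i+1}\alpha_{s_i} & \text{if } i\leq p<j,\\
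    0 & \text{otherwise,}
  \end{cases}
  \]
  so that $\rho_i=\alpha_{s_i}$. By minimality and~\ref{F:roots}, the
  roots $\rho_i,\dots,\rho_{j-1}$ are positive and $s_j\rho_{j-1}$ is
  negative, whence $\rho_{j-1}=\alpha_{s_j}$. Therefore
  \[
  \rho_p-s_p\rho_{p-1}=\begin{cases}
    \alpha_{s_p} & \text{if } p\in\{i,j\},\\
    0 & \text{otherwise.}
  \end{cases}
  \]
  Summing over residue classes, we see that the finite sums
  $\eta_p=\sum_{k\in\Z}\rho_{p+kn}$ form a loop, in which $\varepsilon_p$
  is the number of elements of $\{i,j\}$ congruent to $p$ modulo $n$.
\end{proof}

\begin{example}
  Let $S=\{s,t\}$ with $m(s,t)=5$, and put $\varphi=2\cos(\pi/5)$. The
  element $stst$ is CFC. The non-reduced factor $ststst$ of its square
  gives the roots $(1,0)$, $(1,\varphi)$, $(\varphi,\varphi)$,
  $(\varphi,1)$, $(0,1)$. Adding the fifth to the first yields the loop
  \[
  \eta_1=(1,1),\quad\eta_2=(1,\varphi),\quad\eta_3=(\varphi,\varphi),
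  \quad\eta_4=\eta_0=(\varphi,1),
  \]
  with defects $1,1,0,0$.
\end{example}

\begin{lemma}\label{lem:transport}
  Let $\eta_0,\dots,\eta_n$ be a loop on $\sw=s_1\cdots s_n$.
  \begin{enumerate}[label=(\roman*)]
  \item The cyclic shift $s_{p+1}\cdots s_ns_1\cdots s_p$ carries a loop
    with base point $\eta_p$.
  \item Every expression commutation equivalent to $\sw$ carries a loop
    with base point $\eta_0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For (i), shift the indices. For (ii), suppose that we interchange
  $s=s_p$ and $t=s_{p+1}$, where $m(s,t)=2$. Replace $\eta_p$ with
  $\eta'=t\eta_{p-1}+\varepsilon_{p+1}\alpha_t$. Since $st=ts$,
  $s\alpha_t=\alpha_t$ and $t\alpha_s=\alpha_s$, we have
  $\eta_{p+1}=s\eta'+\varepsilon_p\alpha_s$. Moreover $\eta'\in V^+$,
  because its $t$-coordinate is that of $\eta_{p+1}$ and its other
  coordinates are those of $\eta_{p-1}$.
\end{proof}

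We can now prove the minimum principle. It holds whether $W$ is finite
or infinite.

\begin{prop}\label{prop:positive}
  Let $W$ be irreducible, and let $\sw$ be a reduced expression for a
  CFC element with full support. In any loop on $\sw$, all coordinates
  of all the vectors are strictly positive.
\end{prop}

\begin{proof}
  Suppose that some vector of the loop has $r$-coordinate zero. After a
  cyclic shift, we may assume that it is the base point. Apply
  Lemma~\ref{lem:sink}, carrying the loop along by
  Lemma~\ref{lem:transport}. Commutations do not change the base point,
  and moving a final letter $s\neq r$ to the front changes only its
  $s$-coordinate. We arrive at an expression $\su=s_1\cdots s_n$ with a
  loop whose base point $\eta$ satisfies $\eta(r)=0$. By
  Lemma~\ref{lem:closed}, $\su$ is a reduced expression for an FC element
  $u$, and so every reduced expression for $u$ ends in $r$.
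  By~\ref{F:roots},
  \begin{equation}\label{eq:ascent}
    u\alpha_s\in V^+\qquad\text{for all } s\in I:=\{s\in S\mid\eta(s)>0\}.
  \end{equation}

  Put $\beta_p=s_1\cdots s_{p-1}\alpha_{s_p}$. As $\su$ is reduced, both
  $\beta_p$ and $-u^{-1}\beta_p=s_n\cdots s_{p+1}\alpha_{s_p}$ are
  positive roots. Applying $s_1\cdots s_p$ to~\eqref{eq:loop} gives
  $s_1\cdots s_p\eta_p=s_1\cdots s_{p-1}\eta_{p-1}-\varepsilon_p\beta_p$.
  These equations telescope to $u\eta=\eta-\sum_p\varepsilon_p\beta_p$,
  that is,
  \[
  \eta=\sum_{s\in I}\eta(s)\,u\alpha_s+\sum_{p=1}^n\varepsilon_p\beta_p\,.
  \]
  The left side lies in the span $V_I$ of $\{\alpha_s\mid s\in I\}$. Every
  term on the right lies in $V^+$, so there is no cancellation, and every
  term lies in $V_I$. The first sum shows that $uV_I\subseteq V_I$, hence
  $uV_I=V_I$. The second shows that $\beta_p\in V_I$ for some $p$. Then
  $-u^{-1}\beta_p$ lies in $V_I\cap V^+$, so by~\eqref{eq:ascent} its
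  image under $u$ lies in $V^+$. But this image is the negative root
  $-\beta_p$, a contradiction.
\end{proof}

\section{Logarithmic CFC elements}\label{sec:log}

The following theorem contains \cite[Theorem~7.1]{BBEEGM}, which is the
case of elements without large bands. In this generality it was first
proved in~\cite{Marquis}.

\begin{theorem}\label{thm:main}
  A CFC element $w$ of a Coxeter group is logarithmic if and only if it
  is torsion-free.
\end{theorem}

\begin{proof}
  Write $w=w_1\cdots w_m$, where the supports of the $w_i$ are the
  connected components of $\supp(w)$. Then $\ell(w^k)=\sum_i\ell(w_i^k)$,
  so $w$ is logarithmic if and only if every $w_i$ is. Each $w_i$ is CFC.
  Indeed, if $\sx\sy$ is a reduced expression for $w_i$, and $\sz$ is one
  for the product of the other $w_j$, then $\sy\sz\sx$ is FC, hence so are
  $\sy\sx\sz$ and its factor $\sy\sx$. We may therefore assume that $W$ is
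  irreducible and that $w\neq1$ has full support. If $W$ is finite, then
  $w$ has finite order and is not logarithmic.

  Suppose that $W$ is infinite and $w$ is not logarithmic. By
  Lemma~\ref{lem:exists}, a reduced expression $s_1\cdots s_n$ for $w$
  carries a loop $(\eta_p)$, with defects $\varepsilon_p$. Take $\delta$
  from Lemma~\ref{lem:delta}, and let $\mu\geq0$ be the largest number
  such that all of the vectors $\eta_p-\mu\delta$ lie in $V^+$. One of
  them then has a zero coordinate. On the other hand,
  \[
  \eta_p-\mu\delta=s_p(\eta_{p-1}-\mu\delta)
  +\bigl(\varepsilon_p-2\mu B(\delta,\alpha_{s_p})\bigr)\alpha_{s_p}\,,
  \]
  and the coefficient in the last term is at least $\varepsilon_p$. So
  these vectors form a loop, contradicting
  Proposition~\ref{prop:positive}.
\end{proof}

\begin{remark}
  Coxeter elements are CFC, so Theorem~\ref{thm:main} includes Speyer's
  theorem. In that case Lemmas~\ref{lem:delta} and~\ref{lem:exists} are
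  all that is needed. Each coordinate can change only once around a loop,
  so it does not change at all, and the loop is a constant vector $\eta$.
  Equation~\eqref{eq:loop} now reads
  $2B(\eta,\alpha_{s_p})=\varepsilon_p$. For irreducible $W$, the
  eigenvector $\delta$ has strictly positive coordinates by the
  Perron--Frobenius theorem. Expanding $\delta$ in the basis gives
  $B(\eta,\delta)>0$, while expanding $\eta$ gives $B(\eta,\delta)\leq0$.
\end{remark}

\section{Conclusions and future work}\label{sec:conc}

The two hypotheses of the theorem enter at separate points. That $W$ is
infinite is used only to find $\delta$. Once we have reduced to the
irreducible case, the CFC property is used only in
Proposition~\ref{prop:positive}, to ensure that the expression $\su$ is
reduced and that commutations reveal all of the letters in which $u$ can
end.

That proposition fails for general elements. Consider Dyer's example,
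recorded in \cite[Section~8]{BBEEGM}: the group has type
$\widetilde{C}_2$, with $m(a,b)=m(b,c)=4$ and $m(a,c)=2$, and $w=ababc$.
All cyclic shifts of this expression are reduced, but $w$ is not FC and
not logarithmic. The vectors
\[
\eta_0=\eta_1=\eta_4=\eta_5=\alpha_a\,,\qquad
\eta_2=\eta_3=\alpha_a+\sqrt2\,\alpha_b
\]
form a loop with defects $2,0,0,0,0$, and its $c$-coordinate vanishes
identically. Here $w\alpha_a=-\alpha_a$, which is an instance of the
obstruction in Marquis's criterion for arbitrary elements
\cite[Theorem~D]{Marquis}. We have not reproved that more general
criterion. It would be interesting to know whether it can be obtained by
carrying loops across long braid moves as well as commutations.

\begin{thebibliography}{99}

\bibitem{BB}
A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups},
Graduate Texts in Mathematics, vol.~231, Springer, New York, 2005.

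\bibitem{BBEEGM}
T.~Boothby, J.~Burkert, M.~Eichwald, D.~C. Ernst, R.~M. Green, and
M.~Macauley, \emph{On the cyclically fully commutative elements of
Coxeter groups}, J. Algebraic Combin. \textbf{36} (2012), 123--148;
arXiv:1202.6657.

\bibitem{EE}
H.~Eriksson and K.~Eriksson, \emph{Words with intervening neighbours in
infinite Coxeter groups are reduced}, Electron. J. Combin. \textbf{17}
(2010), Note~9.

\bibitem{HPR}
D.~Happel, U.~Preiser, and C.~M. Ringel, \emph{Vinberg's
characterization of Dynkin diagrams using subadditive functions with
application to $D\mathrm{Tr}$-periodic modules}, Representation Theory
II, Lecture Notes in Math., vol.~832, Springer, Berlin, 1980,
pp.~280--294.

\bibitem{Humphreys}
J.~E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge
Studies in Advanced Mathematics, vol.~29, Cambridge University Press,
1990.

\bibitem{KP}
M.~Kleiner and A.~Pelley, \emph{Admissible sequences, preprojective
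modules, and reduced words in the Weyl group of a quiver},
arXiv:math/0607001.

\bibitem{Marquis}
T.~Marquis, \emph{Conjugacy classes and straight elements in Coxeter
groups}, J. Algebra \textbf{407} (2014), 68--80; arXiv:1310.1021.

\bibitem{Pretzel}
O.~Pretzel, \emph{On reorienting graphs by pushing down maximal
vertices}, Order \textbf{3} (1986), 135--153.

\bibitem{Speyer}
D.~E. Speyer, \emph{Powers of Coxeter elements in infinite groups are
reduced}, Proc. Amer. Math. Soc. \textbf{137} (2009), 1295--1302.

\bibitem{Stembridge}
J.~R. Stembridge, \emph{On the fully commutative elements of Coxeter
groups}, J. Algebraic Combin. \textbf{5} (1996), 353--385.

\bibitem{Vinberg}
\`E.~B. Vinberg, \emph{Discrete linear groups generated by reflections},
Math. USSR-Izv. \textbf{5} (1971), 1083--1119.

\end{thebibliography}

\end{document}
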